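\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\demand}{demand}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\price}{price}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\height}{ht}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\bw}{\boldsymbol{\omega}}
\newcommand{\pmo}{\{\pm1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{$(2-\eps)$-Hardness of Sparsest Cut with a Fixed Excluded Minor}
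\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The (non-uniform) sparsest cut problem asks for a cut of a supply graph whose cost per unit of separated demand is smallest. It has a $2$-approximation on graphs of bounded treewidth, and a quasipolynomial-time $(2+\eps)$-approximation on planar graphs. However, no proper minor-closed class was known on which the factor $2$ is necessary.

We give such a class. There is an absolute constant $h$ such that, for every $\eps>0$, sparsest cut on $K_h$-minor-free graphs is Unique-Games-hard to approximate within $2-\eps$. By the recently announced Unique Games theorem, it is then NP-hard. The instances also have treewidth $O(\log(1/\eps))$, so the best ratio at treewidth $k$ lies between $2-2^{-\Omega(k)}$ and $2$. Our main tool is a gadget that imposes a non-submodular constraint on a cut at almost no loss in the hardness ratio. We build it recursively from weaker copies of itself, and use it to run planar circuits inside the supply graph.
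\end{abstract}

\section{Introduction}

An instance of \emph{(non-uniform) sparsest cut} consists of a supply graph $G$ with nonnegative edge costs, together with a nonnegative demand for each pair of vertices. For $U\subseteq V(G)$, let $\cost(U)$ and $\demand(U)$ be the total cost of the edges, and the total demand of the pairs, that have exactly one end in $U$. We want to compute
\[
\Phi^*:=\min_{U:\ \demand(U)>0}\ \frac{\cost(U)}{\demand(U)} .
\]
On general graphs every constant ratio is Unique-Games-hard~\cite{CKKRS,KV}. Much of the work on the problem therefore restricts the supply graph to a minor-closed class, and leaves the demands arbitrary.

In this line of work the number $2$ keeps appearing. Gupta, Talwar, and Witmer~\cite{GTW} obtain ratio $2$ in time $n^{O(k)}$ on graphs of treewidth $k$, and in time $2^{O(\sqrt n)}$ on graphs excluding a fixed minor. Cohen-Addad, Gupta, Klein, and Li~\cite{CGKL} obtain ratio $2+\eps$ on planar graphs in quasipolynomial time. The latter authors ask whether their ratio can be lowered, perhaps using semidefinite programs, and whether their result extends to minor-free graphs.

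The known lower bounds leave room for a ratio below $2$ on every proper minor-closed class. For series-parallel graphs the bound is the \textsc{Max-Cut} constant, about $1.139$. Hardness of $2-\eps$ is also proved in~\cite{GTW}, but on supply graphs that contain hypercubes whose dimension grows as $\eps\to0$. Every graph is a minor of one of these. We show that a single excluded minor works for all $\eps$.

\begin{theorem}[Main Theorem]\label{thm:main}
There are absolute constants $h$ and $C$ with the following property. For every $\eps\in(0,1)$, it is NP-hard to approximate non-uniform sparsest cut within a factor $2-\eps$, even if the supply graph has no $K_h$ minor and has treewidth at most $C\log(2/\eps)$.
\end{theorem}

Our reduction is deterministic and starts from Unique Games, whose NP-hardness was conjectured by Khot~\cite{Khot} and is proved in a recent preprint~\cite{UG}. A reader who does not wish to rely on that preprint should read ``NP-hard'' as ``Unique-Games-hard''.

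The factor in Theorem~\ref{thm:main} is optimal, since the algorithm of~\cite{GTW} achieves ratio $2$ on these instances in polynomial time. There are two immediate consequences.

\begin{corollary}
\textup{(a)} Unless NP has randomized quasipolynomial-time algorithms, no such algorithm approximates sparsest cut on $K_h$-minor-free graphs within a constant below $2$.
\textup{(b)} Unless $\mathrm{P}=\mathrm{NP}$, for all large $k$ the infimum of the ratios achievable in polynomial time on graphs of treewidth $k$ lies between $2-2^{-\Omega(k)}$ and $2$.
\end{corollary}

Thus the result of~\cite{CGKL} cannot be both extended to all minor-free graphs and improved to a constant ratio below $2$. Our constant $h$ is large, and we do not determine the best ratio for planar graphs.

\subsection{Related Work}

\emph{Algorithms.} Chlamt\'a\v{c}, Krauthgamer, and Raghavendra~\cite{CKR} gave the first constant ratio for bounded treewidth, and ratio $2$ is now attainable in fixed-parameter time~\cite{CMV}. A different route goes through the $\ell_1$-embedding conjecture of Gupta, Newman, Rabinovich, and Sinclair~\cite{GNRS}. Proofs of its planar and bounded-treewidth cases were announced recently~\cite{L1}.

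\emph{Lower Bounds for Linear Programs.} On series-parallel graphs the factor $2$ cannot be beaten by the metric relaxation~\cite{LR}, by its Sherali-Adams lifts~\cite{GTW}, or by polynomial-size linear programs in general~\cite{BPR}. Linear programs face the same barrier for \textsc{Max-Cut}, where semidefinite programs overcome it. So these results do not by themselves indicate hardness.

\emph{Tools We Use.} Our last step is the powering operation of~\cite{GTW}, which is related to the recursive graphs of~\cite{LR}. Hypercubes serve as supply graphs in~\cite{CKKRS,GTW}. The composition of a test with a unique game follows Khot et al.~\cite{KKMO}. Combining pairwise independence with the invariance principle~\cite{MOO} is an idea of Austrin and Mossel~\cite{AM}. Crossing two wires with three parity gates is classical~\cite{McColl}.

\subsection{Techniques}

The proof has the following parts.

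\begin{enumerate}
\item \emph{Two Objectives.} We charge the intended solution $\cost-\demand$, and a cheating solution $\cost-2\demand$. The \emph{error} of a gadget is the amount by which the first charge can exceed the second. Powering turns a gadget with unit demand and small error into hardness close to $2$.

\item \emph{Scramblers.} The demands form a nearly bipartite graph derived from a unique game. A \emph{scrambler} is a gadget that keeps a cheater from profiting by cutting more than half of them. It does so by forcing large groups of vertices to spell out codewords. The groups must grow as $\eps\to0$, which is how large minors arise in~\cite{GTW}.

\item \emph{Switches.} We compute the codewords by planar circuits instead. Supply edges alone cannot enforce the gates, since cut functions are submodular. We need a \emph{switch}, a gadget that forces two vertices onto opposite sides. A single demand pair is a switch, but has constant error.

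\item \emph{Switches from Scramblers.} Under a scrambler, a cheater cuts half the demand only if the vertices are split evenly. We nest two levels of scramblers so that an even split is free in the two legal states of a switch, and costly in the other two. The error of this switch is a constant times that of the scramblers.

\item \emph{Breaking the Circle.} Scramblers and switches are now defined in terms of each other, and we need the error to contract. So each output bit of the circuit only sets the sign of a dictator function on a hypercube of fixed dimension $q$. Light supply edges on the hypercube ensure that a cheater gains little by violating a switch. Switches of tiny weight then suffice. For a large enough constant $q$, each round halves the error without enlarging the excluded minor.
\end{enumerate}

The last step needs some care. Since $q$ is fixed before $\eps$, no additive loss depending on $q$ alone is affordable. Every such loss in \S\ref{sec:cell} is instead proportional to the cheater's own advantage.

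\section{Notation and Preliminaries}\label{sec:prelim}

Norms and inner products of functions are taken with respect to probability measures. We use standard Fourier analysis~\cite{OD}. For a function $f$ on a cube, $\hat f(a)$ is the coefficient of the monomial $x_a$, $\partial_af$ is the derivative of its multilinear polynomial, $\Inf_a(f)=\|\partial_af\|^2$, and $\Inf(f)=\sum_a\Inf_a(f)$. We write $T_\rho$ for the noise operator on the cube, and $U_\rho$ for its Gaussian counterpart.

\paragraph{Unique Games.}
A unique game has vertex sets $\calU,\calV$ and an explicitly given distribution on constraints $(u,v,\pi)$, where $u\in\calU$, $v\in\calV$, and $\pi$ permutes $[R]$. A labeling $\ell$ satisfies the constraint if $\pi(\ell(v))=\ell(u)$. The game is a \emph{yes-instance} if some labeling satisfies a $1-\eta$ fraction of the constraints, and a \emph{no-instance} if none satisfies more than an $\eta$ fraction.

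\begin{theorem}[\cite{UG}; conjectured in \cite{Khot}]\label{thm:ug}
For every $\eta\in(0,1/2)$ there is an $R$ for which it is NP-hard to distinguish yes-instances from no-instances.
\end{theorem}

\paragraph{Gadgets.}
A \emph{gadget} is a sparsest cut instance on a vertex set $V$ with three additions: a set of directed \emph{arcs}, a rational \emph{field} $(\phi_v)_{v\in V}$ with $\sum_v\phi_v=0$, and a list of \emph{terminals} beginning with two vertices $o,p$. An assignment $y\in\{0,1\}^V$ is \emph{feasible} if $y_u\le y_v$ for each arc $u\to v$. Viewing $y$ as a cut, define
\[
\val_\lambda(y):=\cost(y)+\sum_v\phi_vy_v-\lambda\demand(y).
\]
We often write $v$ for $y_v$, and call $2y_v-1$ the \emph{sign} of $v$.

Each vertex $v$ that a construction introduces explicitly receives the arcs $o\to v\to p$. Consequently every feasible assignment has $o\le v\le p$ at all vertices. It is either \emph{active}, meaning $(o,p)=(0,1)$, or \emph{idle}, meaning constant. An idle assignment has $\val_\lambda=0$.

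To \emph{attach} a gadget with weight $c$ to a list of vertices, take a fresh copy, identify its terminals with the list, and multiply its costs, demands, and field by $c$. Values add under this operation. The \emph{mass} of a gadget is the sum of its costs, its demands, and the numbers $|\phi_v|$. Its \emph{skeleton} is the undirected graph formed by its supply edges, its arcs, and a clique on its terminals.

\paragraph{Graphs.}
Gluing two graphs along a common clique preserves both $K_h$-minor-freeness and any upper bound on treewidth. A graph has \emph{treedepth} at most $L$ if there is a rooted forest on its vertices, with at most $L$ vertices on each root path, such that each edge joins a vertex to an ancestor. Every path in such a graph has fewer than $2^L$ vertices.

\section{Scramblers and Switches}\label{sec:gadgets}

We use the following parameters, chosen in this order. The number $q=2^j$, with $8\mid j$, is a large absolute constant, and $w:=q^{-1/8}$. The target error $\xi$ is a small positive rational. Then $d=O(\log(1/\xi))$ is given by Lemma~\ref{lem:test}, and we put $m:=2^d$ and $\gamma:=\xi/2$. Finally $\eta\le\xi/4$ is fixed in \S\ref{sec:scrambler}, and $R$ is given by Theorem~\ref{thm:ug}. Fix a unique game with alphabet $[R]$.

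\subsection{Definitions}

Let $\Omega:=[q]\times\{0,1\}^{d+1}$ and $\calK:=\{0,1\}^d\times\pmo^q$, with uniform measures. The \emph{codeword} of $\omega=(a,c_0,\dots,c_d)\in\Omega$ has, at position $(b,x)\in\calK$, the entry
\[
\chi_{b,x}(\omega):=(-1)^{c_0+c_1b_1+\dots+c_db_d}\,x_a .
\]
These entries have mean zero, and
\begin{equation}\label{eq:cov}
\E_\omega[\chi_{b,x}\,\chi_{b',x'}]=\mathbf 1[b=b']\cdot\frac{x\cdot x'}{q}.
\end{equation}

Let $\calI:=\calU\times\Omega^R\times\calK$ with the product measure, where $u\in\calU$ is distributed as in a random constraint. For $\bw\in\Omega^R$ write $\chi_k(\bw):=(\chi_k(\omega_i))_{i\in[R]}$. The \emph{string} of an index $\iota=(u,\bw,k)$ is $z(\iota):=\chi_k(\bw)$. It is uniform in $\pmo^R$ and independent of $u$.

Given $\iota$, choose a constraint $(u,v,\pi)$ conditioned on $u$, and a string $z$ that is $(1-\gamma)$-correlated with $z(\iota)\circ\pi=(z(\iota)_{\pi(i)})_i$. This defines a joint distribution of $\iota$ and $(v,z)$. For $f:\calI\to\RR$ set
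\[
Qf(v,z):=\E[f(\iota)\mid v,z],\qquad
Q_\pm f(v,z):=\tfrac12\big(Qf(v,z)\pm Qf(v,-z)\big).
\]
The operators $Q_\pm$ are contractions, $Q_+$ preserves means and constants, and $Q_-$ annihilates constants.

The \emph{demand distribution} $\mu$ on $\calI\times\calI$ chooses $(v,z)$, and then independently chooses $\iota$ conditioned on $(v,z)$ and $\iota'$ conditioned on $(v,-z)$. Thus $\E_\mu[f(\iota)g(\iota')]=\ip{Q_+f}{Q_+g}-\ip{Q_-f}{Q_-g}$. In particular, for $f:\calI\to\pmo$,
\begin{equation}\label{eq:dem}
2\Pr_\mu[f(\iota)\ne f(\iota')]=1+\|Q_-f\|^2-\|Q_+f\|^2 .
\end{equation}
(A demand from a vertex to itself is never cut, and can be discarded.)

In a yes-instance fix a labeling $\ell$ of value at least $1-\eta$, and let $f^*(\iota):=z(\iota)_{\ell(u)}$. We have $f^*(\iota)=z_{\ell(v)}$ except with probability $\eta+\gamma/2$, so
\begin{equation}\label{eq:honest}
\Pr_\mu[f^*(\iota)\ne f^*(\iota')]\ge1-2\eta-\gamma\ge1-\xi .
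\end{equation}

\begin{definition}[Scrambler]
A \emph{scrambler with error $\theta$} is a gadget with terminals $o,p$ and distinct \emph{output} vertices indexed by $\calI$, with the following properties.
\begin{itemize}
\item (Completeness.) In a yes-instance, some active feasible assignment has output signs $f^*$ and $\val_1\le\theta$.
\item (Soundness.) In a no-instance, each feasible assignment has $\val_2\ge\|Q_-f\|^2$, where $f$ gives its output signs.
\end{itemize}
\end{definition}

\begin{definition}[Switch]
A \emph{switch with error $\theta$} is a gadget with terminals $o,p,l,r$, with the following properties.
\begin{itemize}
\item (Completeness.) In a yes-instance, both terminal assignments with $(o,p)=(0,1)$ and $l\ne r$ have feasible extensions with $\val_1\le\theta$.
\item (Soundness.) In a no-instance, each feasible assignment has $\val_2\ge|l+r-o-p|$.
\end{itemize}
\end{definition}

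Both soundness conditions hold trivially for idle assignments. The \emph{basic switch} has just its four terminals, a demand of $1/2$ between $l$ and $r$, and the field term $p-o$. Its error is $1/2$. The next two lemmas let us improve on it.

\begin{lemma}\label{lem:scrambler}
From a switch with error $\theta$ we can build a scrambler with error $\theta/64+\xi$.
\end{lemma}

\begin{lemma}\label{lem:switch}
From a scrambler with error $\theta$ we can build a switch with error $32(\theta+\xi)$.
\end{lemma}

A \emph{round} applies these lemmas in turn, and replaces the switch error $\theta$ by $\theta/2+64\xi$. Starting from the basic switch, $\lceil\log_2(1/\xi)\rceil$ rounds bring the error down to $129\xi$. One more application of Lemma~\ref{lem:scrambler} gives a scrambler with error at most $4\xi$.

\begin{theorem}[Structure Theorem]\label{thm:structure}
This scrambler of error $4\xi$ can be computed from the game in polynomial time. Its mass and the treedepth of its skeleton are bounded by constants depending only on $\xi$. Its skeleton has treewidth $O(d)$ and no $K_{h_0}$ minor, for an absolute constant $h_0$.
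\end{theorem}

The rest of this section proves these three statements, using one analytic lemma whose proof is in \S\ref{sec:cell}.

\subsection{Constructing a Scrambler}\label{sec:scrambler}

Fix a switch with error $\theta$. We first use it to enforce an arbitrary function. It is important that the error depends only on the number of inputs.

\begin{lemma}[Tables]\label{lem:table}
For each $\psi:\{0,1\}^t\to\{0,1\}^X$ with $t\ge1$ there is a gadget, the \emph{table} of $\psi$, with $t$ input vertices and output vertices indexed by $X$, that behaves as follows. In a yes-instance, each input has an active feasible extension with the correct outputs and $\val_1\le3t\theta$. In a no-instance, each feasible assignment has $\val_2\ge0$, and each active one with an incorrect output has $\val_2\ge1$.
\end{lemma}

\begin{proof}
For each input $e_i$ add a vertex $\bar e_i$ and attach a switch to $(o,p,e_i,\bar e_i)$. For each nonempty binary word $s$ of length at most $t$ add vertices $P_s,N_s$, and let $P_\emptyset:=p$ and $N_\emptyset:=o$. For each word $s$ of length $i-1<t$, attach switches to $(o,P_s,P_{s0},P_{s1})$ and $(N_s,p,N_{s0},N_{s1})$, and add the arcs
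\[
P_{s1}\to e_i\to N_{s0},\qquad P_{s0}\to\bar e_i\to N_{s1}.
\]
For each word $s$ of length $t$ and each output $x$, add the arc $P_s\to x$ if $\psi(s)_x=1$, and the arc $x\to N_s$ otherwise. All switches have weight $1$.

Consider an active feasible assignment in which each switch satisfies its equation $l+r=o+p$. Then $\bar e_i=1-e_i$ and $P_s=P_{s0}+P_{s1}$, and $1-N_s$ obeys the same recurrence. The arcs now force $P_s=1-N_s=\mathbf 1[s\text{ is a prefix of }e]$, and hence force the outputs to equal $\psi(e)$. This proves soundness. Conversely, these values satisfy all the arcs and equations, and leave all but $3t$ switches idle. This proves completeness.
\end{proof}

\paragraph{The Circuit.}
Take the complete binary tree with leaves $b\in\{0,1\}^d$, in which a node $\nu$ of height $\height(\nu)=i$ branches on $b_i$. Such a node carries a \emph{label} $(c_0,\dots,c_i)$ of $i+1$ bits, which represents the affine function $c_0+c_1b_1+\dots+c_ib_i$ modulo $2$ on the leaves below it. The labels of its children should be the restrictions of this function, namely
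\begin{equation}\label{eq:children}
(c_0,c_1,\dots,c_{i-1})\quad\text{and}\quad(c_0\oplus c_i,c_1,\dots,c_{i-1}).
\end{equation}

We compute these on a \emph{bus}, an ordered list of vertices that initially holds the label of $\nu$. A step may insert a copy of an entry next to it, replace an entry by its sum modulo $2$ with an adjacent entry, or drop an entry. Steps of the first two kinds are \emph{gates}, and each creates one new vertex. Three sums exchange two adjacent values. Hence $O(i^2)$ gates, on a bus of length $O(i)$, produce the concatenation of the two lists in~\eqref{eq:children}. We then split the bus and give one half to each child.

\paragraph{The Cell.}
A \emph{cell} has terminals $o,p$ and the following parts.
\begin{itemize}
\item There are $j$ \emph{address} vertices, encoding some $a\in[q]$, and $d+1$ vertices holding the root label.
\item It contains the circuit above. Each gate at a node of height $i$ is enforced by a table of weight $wi^3/m$. Let $\sigma_b:=(-1)^{c}$, where $c$ is the one-bit label of leaf $b$.
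\item For each leaf $b$ there is a \emph{block} of outputs $(b,x)$, $x\in\pmo^q$, whose signs we denote by $y_b(x)$. A table of weight $2w/m$ with $j+1$ inputs enforces $y_b(x)=\sigma_bx_a$ for all $x$.
\item Each hypercube edge of each block is a supply edge of cost $2^{1-q}w/m$. Thus block $b$ costs $(w/m)\Inf(y_b)$. There is also the field term $-w(p-o)$.
\end{itemize}

A \emph{configuration} consists of an address, a label for each node, and sign functions $y=(y_b)_b$. An internal node is \emph{bad} if its children's labels violate~\eqref{eq:children}. A block is \emph{bad} if $y_b$ is not the function $\sigma_bx_a$. The \emph{penalty} of the configuration is
\[
\pen:=\frac wm\Big(\sum_{b\text{ bad}}\big(\Inf(y_b)+1\big)+\sum_{\nu\text{ bad}}\height(\nu)^3\Big).
\]
A block that is not bad has $\Inf(y_b)=1$, and a bad node contains an incorrect gate. So in a no-instance, each active feasible assignment of the cell has $\val_2\ge\pen$. In a yes-instance, each codeword is the output of an active feasible assignment with
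\begin{equation}\label{eq:cellyes}
\val_1\le6w(j+1)\theta+\sum_{i\ge1}2^{-i}\cdot O(i^2)\cdot wi^3\theta=O(w\log q)\,\theta\le\theta/64,
\end{equation}
provided $q$ is large enough.

For $g:\calK\to\RR$ let
\[
\Psi(g):=\max_{\text{configurations}}\big(2\ip yg-\pen\big).
\]
This function is $2$-Lipschitz in the maximum norm, and is at most $2$ on $[-1,1]^\calK$.

\begin{lemma}[Cell Lemma]\label{lem:test}
Let $q$ be a large enough absolute constant. For each $\xi$ there are $d=O(\log(1/\xi))$ and $\tau>0$ such that the following holds for all $R$. If $F_0:\pmo^R\to[-1,1]$ is odd, and all influences of $F:=T_{1-\gamma}F_0$ are at most $\tau$, then
\[
\E_{\bw}\,\Psi\big((F(\chi_k(\bw)))_{k\in\calK}\big)\le\|F\|^2+\xi/2 .
\]
\end{lemma}

We can now fix $\eta:=\min\{\xi/4,\ \xi\tau^2\gamma/16\}$.

\begin{proof}[Proof of Lemma~\ref{lem:scrambler}]
For each $(u,\bw)\in\calU\times\Omega^R$, attach a cell to $(o,p)$ with weight equal to the probability of $(u,\bw)$. Its output $k$ receives the index $(u,\bw,k)$. Add the field term $\xi(p-o)$. For completeness, let cell $(u,\bw)$ output the codeword of $\omega_{\ell(u)}$, and apply~\eqref{eq:cellyes}.

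For soundness, take an active feasible assignment with output signs $f$. Let $F_v:=T_{1-\gamma}\big(Q_-f(v,\cdot)\big)$. Then $\E_v\|F_v\|^2\le\|Q_-f\|^2$, and
\[
\|Q_-f\|^2=\ip{Qf}{Q_-f}=\E_{(u,v,\pi),\bw,k}\big[f(u,\bw,k)\,F_v(\chi_k(\bw)\circ\pi)\big].
\]
Let $\beta$ be the probability that $F_v$ has an influence exceeding $\tau$. Use the definition of $\Psi$ in each cell, and Lemma~\ref{lem:test} for all other $v$. Averaging the penalty over the cells, we get
\begin{equation}\label{eq:sound}
2\|Q_-f\|^2-\E[\pen]\le\|Q_-f\|^2+\xi/2+2\beta .
\end{equation}

We bound $\beta$ by the usual decoding. Let $g_u$ be the result of applying $T_{1-\gamma}$ to the function $z\mapsto\E[f(\iota)\mid u,\ z(\iota)=z]$. Its total influence is at most $1/\gamma$. So the list of coordinates with influence at least $\tau/2$ on $g_u$ has size at most $2/(\tau\gamma)$. By convexity,
\[
\Inf_i(F_v)\le\Inf_i(Qf(v,\cdot))\le\E\big[\Inf_{\pi(i)}(g_u)\mid v\big].
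\]
If $\Inf_i(F_v)>\tau$, then $\pi(i)$ is therefore in the list of $u$ with probability at least $\tau/2$. Label each such $v$ by such an $i$, and label each $u$ randomly from its list when the list is nonempty. This satisfies an expected fraction at least $\beta\tau^2\gamma/4$ of the constraints. Hence $\beta\le4\eta/(\tau^2\gamma)\le\xi/4$. Now~\eqref{eq:sound} gives $\val_2\ge\E[\pen]+\xi\ge\|Q_-f\|^2$.
\end{proof}

\subsection{Constructing a Switch}

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
Start with terminals $o,p,l,r$. Attach scramblers of weight $1$ to $(o,l)$ and to $(r,p)$, and call their outputs $A_\iota$ and $B_\iota$ respectively. For each $\iota\in\calI$, attach a scrambler of weight $4\Pr[\iota]$ to $(A_\iota,B_\iota)$. We call it \emph{row} $\iota$, and name its outputs $(\iota,\kappa)$ for $\kappa\in\calI$. Add two families of demands.
\begin{itemize}
\item \emph{Row demands}, of total weight $3$, join $(\iota,\kappa)$ to $(\iota,\kappa')$, where $\iota$ is random and $(\kappa,\kappa')\sim\mu$.
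\item \emph{Cross demands}, of total weight $1$, join $(\iota,\kappa)$ to $(\iota',\kappa')$, where $(\iota,\iota')\sim\mu$ and $(\kappa,\kappa')\sim\mu$ are independent.
\end{itemize}
The linear expression $t:=\E_\iota[B_\iota-A_\iota]$ is the measure of the active rows. Add the field term
\[
(p-o)+\tfrac72\,t-\tfrac14(p-o+r-l).
\]
We analyze this gadget, and multiply it by $8$ at the end. Assume $(o,p)=(0,1)$.

\emph{Completeness.} If $(l,r)=(1,0)$, give both $A$ and $B$ the signs $f^*$. All rows are idle, and $(\iota,\kappa)$ has sign $f^*(\iota)$. The new field term equals $1$, and by~\eqref{eq:honest} at least $1-\xi$ cross demand is cut. So $\val_1\le2\theta+\xi$.

If $(l,r)=(0,1)$, the first two scramblers are idle, with $A\equiv0$ and $B\equiv1$. Give $(\iota,\kappa)$ the sign $f^*(\kappa)$. The new field term equals $4$, and at least $4(1-\xi)$ of the new demand is cut. So $\val_1\le4\theta+4\xi$.

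\emph{Soundness.} Let $f_A,f_B$ be the signs of $A,B$, and put $g:=(f_A+f_B)/2$. Let $s(\iota,\kappa)$ be the sign of $(\iota,\kappa)$, and write $s(\iota,\kappa)=g(\iota)+s'(\iota,\kappa)$. On idle rows $s'=0$, and on active rows $g=0$. Define
\[
X:=\E_\iota\|Q_-s(\iota,\cdot)\|^2,\qquad Y:=\E_\iota\|Q_+s'(\iota,\cdot)\|^2 .
\]
By~\eqref{eq:dem}, twice the row demand that is cut equals $3(t+X-Y)$.

Write $Q_{+-}$ for $Q_+\otimes Q_-$, and similarly for other signs. Twice the cross demand that is cut equals
\[
1+\|Q_{+-}s\|^2+\|Q_{-+}s\|^2-\|Q_{++}s\|^2-\|Q_{--}s\|^2 .
\]
The properties of $Q_\pm$ give
\begin{align*}
\|Q_{+-}s\|^2&\le X,\\
\|Q_{-+}s\|^2&\le2\|Q_-g\|^2+2Y\le\|Q_-f_A\|^2+\|Q_-f_B\|^2+2Y,\\
\|Q_{++}s\|^2&\ge(\E s)^2\ge\tfrac12(\E g)^2-(\E s')^2\ge\tfrac12(\E g)^2-Y .
\end{align*}
When we add the two families, the terms in $Y$ cancel. Twice the new demand that is cut is thus at most
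\[
1+3t-\tfrac12(\E g)^2+\big(4X+\|Q_-f_A\|^2+\|Q_-f_B\|^2\big).
\]
The scramblers contribute at least the parenthesized quantity to $\val_2$. Therefore
\[
\val_2\ge\tfrac12t+\tfrac12(\E g)^2-\tfrac14(1+r-l).
\]

If $(l,r)=(1,0)$, the right side is nonnegative. If $(l,r)=(0,1)$, then $t=1$ and it is again nonnegative. If $l=r$, then $A\equiv0$ or $B\equiv1$. All idle rows then have the same sign, so $|\E g|=1-t$ and
\[
\val_2\ge\tfrac12t+\tfrac12(1-t)^2-\tfrac14\ge\tfrac18 .
\]
Multiplying by $8$ gives the required switch.
\end{proof}

\subsection{Proof of the Structure Theorem}

Each construction multiplies the size by a polynomial in the size of the game, and the number of rounds is constant. So the running time is polynomial. The cells of a scrambler have total weight $1$, and the scramblers of a switch have total weight $48$. So the mass is bounded in terms of $\xi$.

We bound minors and treewidth by induction over the constructions. We describe the step for a switch. The step for a scrambler is the same, with one cell in place of two and with no rows.

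Fix $(u,\bw)$, and consider the cells with this index in the scramblers for $A$ and for $B$. Their \emph{trunk} is the graph on the root labels and gate outputs of the two circuits in which each gate forms a clique with its inputs. In addition, for each leaf $b$, the two vertices holding its label are adjacent.

We claim that the trunk is planar. Draw one circuit in the upper half-plane. Adding edges as needed, keep each bus drawn as a path that borders an empty region reaching down to the horizontal axis. A gate puts its new vertex in that region, and joins it to its inputs and to its neighbors in the new bus. These are consecutive vertices of the old bus, so no crossing arises. Dropping an entry joins its two neighbors, and splitting a bus splits its region. At the end, each leaf vertex can be joined to the axis inside its own region. Draw the second circuit as the mirror image of the first. This proves the claim. The trunk also has treewidth $O(d)$: run the two circuits in step, and take as bags the two current buses together with the new vertices.

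Add $o,p,l,r$ and the $2j$ address vertices to the trunk, adjacent to everything. The result has no $K_{2j+9}$ minor. Call a vertex of a table \emph{explicit} unless it is a nonterminal vertex of one of the table's switches. For each gate, glue on a clique consisting of the explicit vertices of its table. For each $b$, glue on a clique consisting of the explicit vertices of both block tables for $b$. These cliques have $O(2^q)$ vertices.

The graph now contains every supply edge and arc of the two cells, apart from those in attached switches. The terminals of each attached switch lie in one of the cliques. So do the terminals $A_\iota,B_\iota$ of each row. We may therefore glue on the skeletons of these switches and rows, to which the induction hypothesis applies. Finally, glue the graphs for all $(u,\bw)$ along $\{o,p,l,r\}$. The result contains the skeleton. It has treewidth $O(d+2^q)$ and no $K_{h_0}$ minor, for some $h_0=O(2^q)$. Neither bound grows from one round to the next.

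For treedepth, delete the terminals, and then delete from each component the boundedly many trunk, address, and explicit vertices of its two cells. Each remaining component lies in the skeleton of an earlier gadget. So each construction increases the treedepth by at most a function of $q$ and $d$. \qed

\section{Proof of the Cell Lemma}\label{sec:cell}

We first work in Gaussian space. In this section the constants in $O(\cdot)$ do not depend on $q$, $d$, or $R$. Let $F:\RR^R\to[-1,1]$ be odd and measurable, and let $\|F\|$ be its Gaussian norm. Take independent standard Gaussian vectors $G_{b,a}\in\RR^R$, and put
\[
Z_{b,x}:=\frac1{\sqrt q}\sum_{a\in[q]}x_aG_{b,a},\qquad g_b(x):=F(Z_{b,x}).
\]
Each coordinate of the array $(Z_{b,x})$ has the covariance~\eqref{eq:cov}. The random functions $g_b$ are independent, and $g_b$ has the same distribution as $-g_b$.

\subsection{A Single Block}

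Here we omit the subscript $b$. Let $F=\sum_tF_t$ be the decomposition by Hermite degree, and let $r(x,x'):=x\cdot x'/q$. Distinct degrees are uncorrelated, and
\begin{equation}\label{eq:hermite}
\E_G[F_t(Z_x)F_t(Z_{x'})]=r(x,x')^t\,\|F_t\|^2 .
\end{equation}

\begin{lemma}\label{lem:linear}
$\E\max_a\hat g(a)^2=O(\log q/q)\,\|F\|^2$.
\end{lemma}

\begin{proof}
The contribution of $F_1$ to $\hat g(a)$ is $F_1(G_a)/\sqrt q$, a centered Gaussian of variance $\|F_1\|^2/q$. The largest square of $q$ such variables has expectation $O(\log q/q)\|F_1\|^2$. The remaining degrees are odd and at least $3$. By~\eqref{eq:hermite}, the expected sum over $a$ of the squares of their contribution is
\[
q\sum_{t\ge3}\E[r^{t+1}]\,\|F_t\|^2\le q\,\E[r^4]\,\|F\|^2\le\frac3q\|F\|^2,
\]
where $x,x'$ are independent and uniform.
\end{proof}

The next lemma bounds what a cheater can gain from a bad block.

\begin{lemma}\label{lem:block}
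There is a random variable $\Gamma\ge0$ with $\E\Gamma=O(w)\|F\|^2$ such that, simultaneously for all $y:\pmo^q\to\pmo$,
\[
\ip yg\le\frac w8\big(\Inf(y)+1\big)+\Gamma .
\]
\end{lemma}

\begin{proof}
Let $\delta:=w^2$, $\rho:=1-\delta$, and $\tilde g(x):=(U_\rho F)(Z_x)$. We split
\[
\ip yg=\ip{y-T_\rho y}{g}+\ip{y}{T_\rho g-\tilde g}+\ip y{\tilde g}.
\]
Since $\|y-T_\rho y\|^2\le\delta\Inf(y)$, the first term is at most $\frac w{16}\Inf(y)+\frac{4\delta}w\|g\|^2$. Since $\|y\|=1$, the second is at most $\frac w8+\frac2w\|T_\rho g-\tilde g\|^2$.

For the third term, $\tilde g$ is odd and so has mean zero. Comparing Fourier coefficients gives $\ip y{\tilde g}=\sum_a\int_0^1\ip{T_s\partial_ay}{\partial_a\tilde g}\,ds$. The function $|\partial_ay|$ takes values in $\{0,1\}$ and has mean $\Inf_a(y)$. Using $|e|\le\frac w{16}+(\frac{16}w)^3e^4$ for $e=\partial_a\tilde g(x)$, we obtain
\[
\ip y{\tilde g}\le\frac w{16}\Inf(y)+\Big(\frac{16}w\Big)^3\sum_a\E_x(\partial_a\tilde g)^4 .
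\]
So the required inequality holds with
\[
\Gamma:=\frac{4\delta}w\|g\|^2+\frac2w\|T_\rho g-\tilde g\|^2+\Big(\frac{16}w\Big)^3\sum_a\E_x(\partial_a\tilde g)^4 .
\]
The first summand has expectation $4w\|F\|^2$. We bound the other two, recalling that $q=w^{-8}$.

For $s\in\{\rho,\rho^2\}$, let $r_s:=r(x,x')$ for an $s$-correlated pair $x,x'$. By~\eqref{eq:hermite},
\[
\E\|T_\rho g-\tilde g\|^2=\sum_t\big(\E[r_{\rho^2}^t]-2\rho^t\,\E[r_\rho^t]+\rho^{2t}\big)\|F_t\|^2 .
\]
Factoring $r_s^t-s^t$ shows that $|r_s^t-s^t|\le|r_s-s|/(1-s)$ for all $t$. Also $\E|r_s-s|\le q^{-1/2}$. So the sum is at most $3\|F\|^2/(\delta\sqrt q)=3w^2\|F\|^2$, which suffices for the second summand.

For the third summand, let $W$ be a standard Gaussian vector. We have
\[
\nabla U_\rho F(z)=\frac\rho{\sqrt{1-\rho^2}}\,\E\big[F(\rho z+\sqrt{1-\rho^2}\,W)\,W\big].
\]
Bessel's inequality gives $|\nabla U_\rho F|^2\le U_\rho(F^2)/\delta$ pointwise. As $|F|\le1$, it follows that $\E|\nabla U_\rho F|^4\le\|F\|^2/\delta^2$.

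We now use the rotation argument of Maurey and Pisier~\cite{Pisier}. If $x,x'$ differ in one coordinate, then $Z_{x'}=Z_x\cos\alpha+W\sin\alpha$, where $W$ is a standard Gaussian independent of $Z_x$, and $\cos\alpha=1-2/q$. In particular $\alpha=O(q^{-1/2})$. Along the path $s\mapsto Z_x\cos s+W\sin s$, the position and the velocity are independent standard Gaussians. Minkowski's inequality gives
\[
\E\big(\tilde g(x)-\tilde g(x')\big)^4\le3\alpha^4\,\E|\nabla U_\rho F|^4=O(q^{-2}\delta^{-2})\|F\|^2 .
\]
So the third summand has expectation $O(w^{-3}q^{-1}\delta^{-2})\|F\|^2=O(w)\|F\|^2$.
\end{proof}

\subsection{Summing over the Tree}

\begin{lemma}\label{lem:gauss}
If $q$ is a large enough constant, then $\E\,\Psi(g)\le\|F\|^2+O\big(\sqrt{(d+\log q)/m}\big)$.
\end{lemma}

\begin{proof}
Fix $g$ and any configuration, with address $a$. Let $\Gamma_b$ be the variable of Lemma~\ref{lem:block} for block $b$. If $b$ is bad, apply that lemma to $y_b$ and to $-\sigma_bx_a$. This gives
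\[
2\ip{y_b}{g_b}-2\sigma_b\hat g_b(a)\le\frac w4\big(\Inf(y_b)+3\big)+4\Gamma_b\le w\big(\Inf(y_b)+1\big)+4\Gamma_b .
\]
For the other blocks the left side is zero. Hence
\begin{equation}\label{eq:blocks}
m\big(2\ip yg-\pen\big)\le4\sum_b\Gamma_b+2\sum_b\sigma_b\hat g_b(a)-w\sum_{\nu\text{ bad}}\height(\nu)^3 .
\end{equation}

For a node $\nu$ whose label represents the affine function $c$, let $S_\nu:=\sum_{b\text{ below }\nu}(-1)^{c(b)}\hat g_b(a)$. Let $M_\nu$ be the maximum of $|S_\nu|$ over all $a$ and $c$. It depends only on $g$. If $\nu$ has children $\nu0,\nu1$, then $S_{\nu0}+S_{\nu1}-S_\nu$ is zero unless $\nu$ is bad, and is always at most $2(M_{\nu0}+M_{\nu1})$. Telescoping,
\[
\sum_b\sigma_b\hat g_b(a)\le M_{\rm root}+2\sum_{\nu\text{ bad}}(M_{\nu0}+M_{\nu1}).
\]
Substitute this in~\eqref{eq:blocks}, and use $4s-e\le4s^2/e$ with $e=w\height(\nu)^3$. We get a bound that does not depend on the configuration:
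\begin{equation}\label{eq:tree}
m\,\Psi(g)\le4\sum_b\Gamma_b+2M_{\rm root}+\sum_{\nu\text{ internal}}\frac{8(M_{\nu0}^2+M_{\nu1}^2)}{w\height(\nu)^3}.
\end{equation}

Multiplying the $g_b$ by independent random signs does not change their joint distribution. Condition on the $g_b$ and use only the randomness of these signs. For a node of height $i$, the variable $M_\nu$ is then the largest absolute value of $q2^{i+1}$ Rademacher sums. Each has variance at most $\sum_{b\text{ below }\nu}\max_a\hat g_b(a)^2$. Hoeffding's inequality, a union bound, and Lemma~\ref{lem:linear} give
\[
\E M_\nu^2=O(i+\log q)\cdot2^i\cdot\frac{\log q}q\,\|F\|^2 .
\]
There are $m2^{-i}$ nodes of height $i$, and $\sum_i(i+\log q)/i^3=O(\log q)$. Taking expectations in~\eqref{eq:tree},
\[
\E\,\Psi(g)\le O\Big(w+\frac{\log^2q}{wq}\Big)\|F\|^2+O\Big(\sqrt{\frac{d+\log q}m}\Big).
\]
The coefficient of $\|F\|^2$ is at most $1$ once $q$ is large.
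\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Choose $d=O(\log(1/\xi))$ so that the additive term in Lemma~\ref{lem:gauss} is at most $\xi/4$. Extend $F$ multilinearly to $\RR^R$, and let $\bar F$ be its truncation to $[-1,1]$. Then $\bar F$ is odd, agrees with $F$ on the cube, and has Gaussian norm at most $\|F\|$.

The composition of $\Psi$ with coordinatewise truncation is $2$-Lipschitz. By~\eqref{eq:cov} and the invariance principle (Lemma~\ref{lem:invariance}), for small enough $\tau$ the expectation in Lemma~\ref{lem:test} is within $\xi/4$ of $\E\,\Psi((\bar F(Z_k))_k)$. Now apply Lemma~\ref{lem:gauss} to $\bar F$.
\end{proof}

\section{From a Scrambler to Sparsest Cut}\label{sec:final}

\subsection{A Two-Terminal Instance}

Let $\lambda:=2-10\xi$. Take the scrambler of Theorem~\ref{thm:structure}, and add demands of total weight $1$ between its outputs, distributed according to $\mu$.

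In a yes-instance, by~\eqref{eq:honest}, some active feasible assignment has
\begin{equation}\label{eq:yes}
\val_1\le4\xi-(1-\xi)=-\lambda/2 .
\end{equation}
In a no-instance, suppose a feasible assignment cuts an amount $D$ of the new demand. By~\eqref{eq:dem}, the scrambler alone has $\val_0\ge\val_\lambda\ge\val_2\ge\max\{0,2D-1\}$. So the enlarged gadget has
\begin{equation}\label{eq:no}
\val_\lambda\ge\max\{0,2D-1\}-\lambda D\ge-\lambda/2,\qquad\val_0\ge0 .
\end{equation}

We next replace the arcs and the field by ordinary edges. The total cost has to remain constant, since it determines the depth of the powering. Given nonnegative prices on the arcs, let $\price(y)$ be the total price of the arcs that $y$ violates. The following lemma is proved in \S\ref{app:arcs}.

\begin{lemma}\label{lem:arcs}
We can compute in polynomial time arc prices, whose total is bounded in terms of $\xi$, with the following property. For each assignment $y$ with $(o,p)=(0,1)$ there is a feasible $y'$ such that $\val_s(y)+\price(y)\ge\val_s(y')$ for all $s\in[0,2]$.
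\end{lemma}

\begin{lemma}\label{lem:base}
For a constant $\beta=\beta(\xi)>0$, we can compute in polynomial time a sparsest cut instance $G$ with an edge $op$, such that:
\begin{enumerate}
\item[(a)] In a yes-instance, some cut separating $o$ from $p$ has $\cost-\demand\le1$.
\item[(b)] In a no-instance, every cut has $\cost-\lambda\demand\ge0$. Every cut separating $o$ from $p$ has $\cost-\lambda\demand\ge1$ and $\cost\ge1+\beta$.
\item[(c)] $G$ has treewidth $O(d)$ and no $K_{h_0+2}$ minor.
\end{enumerate}
\end{lemma}

\begin{proof}
An arc $u\to v$ of price $c$ contributes $\frac c2(|y_u-y_v|+y_u-y_v)$. Replace it by a supply edge and a field term. Next, for each $v\notin\{o,p\}$, replace the field at $v$ by an edge of cost $|\phi_v|$. This edge goes to $o$ if $\phi_v>0$, and to $p$ otherwise. Also join $v$ to both $o$ and $p$ by edges whose cost is the total demand at $v$.

For all $y$ with $(o,p)=(0,1)$, the cost of the cut is now $\val_0(y)+\price(y)+T$, where $T$ does not depend on $y$. Add an edge $op$ so that $T\ge2$. Since the mass and the total price are bounded, $T$ can be bounded in terms of $\xi$. Finally, divide all costs and demands by $T-\lambda/2$.

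Part (a) follows from~\eqref{eq:yes}. For cuts separating $o$ from $p$, part (b) follows from~\eqref{eq:no} and Lemma~\ref{lem:arcs}, because $T/(T-\lambda/2)$ is bounded away from $1$. Any other cut has a side $U$ that avoids $o$ and $p$, and the edges from $U$ to $\{o,p\}$ alone cost at least $2\demand(U)$. Part (c) holds because $G-\{o,p\}$ is a subgraph of the skeleton.
\end{proof}

\subsection{Powering}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a rational $\xi\in[\eps/24,\eps/13]$ and build $G$. Compute a minimum $o$-$p$ cut. If its cost is less than $1+\beta$, then the game is not a no-instance, and we output a single edge with unit cost and unit demand.

Otherwise we power $G$ as in~\cite{GTW}. Let $G_0$ be a single edge $op$ of cost $1$, with no demand. To obtain $G_{k+1}$, take $G$ with its demands, and replace each supply edge $e$ by a copy of $G_k$ whose terminals are the ends of $e$. Multiply the costs and demands of this copy by $\cost(e)$. Each $G_k$ contains the edge $op$, so this operation glues graphs along edges. Hence $G_k$ has treewidth $O(d)=O(\log(2/\eps))$, and no $K_h$ minor for $h:=h_0+2$.

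In a no-instance, we claim that every cut of $G_k$ has $\cost-\lambda\demand\ge0$, and that this quantity is at least $1$ if the cut separates $o$ from $p$. This is clear for $G_0$. If it holds for $G_k$, then the copies in $G_{k+1}$ contribute at least the cost of the induced cut of $G$, and Lemma~\ref{lem:base}(b) completes the step. Thus $\Phi^*(G_k)\ge\lambda$.

In a yes-instance, we claim that $G_k$ has a cut separating $o$ from $p$ with $\cost-\demand\le1$ and $\cost\ge(1+\beta)^k$. Again this is clear for $G_0$. For $G_{k+1}$, start from the cut in Lemma~\ref{lem:base}(a), whose cost is at least $1+\beta$. Extend it by the cut of $G_k$, or its complement, in the copy on each cut edge, and leave the other copies uncut. Both bounds follow.

Choose a constant $k$ with $(1+\beta)^{-k}\le\xi$. Then $G_k$ has polynomial size, and in a yes-instance $\Phi^*(G_k)\le1/(1-\xi)$. The two cases differ by a factor of at least $(2-10\xi)(1-\xi)>2-\eps$. Theorem~\ref{thm:ug} completes the proof.
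\end{proof}

\section{Concluding Remarks}

Two features of our instances point to the cases that remain open. First, the graphs are far from planar: the blocks are hypercubes, and each switch joins many cells to the same four terminals. Whether planar graphs admit a ratio below $2$, as asked in~\cite{CGKL}, is not decided by our result. Second, the trunks have unbounded width as $\eps\to0$. We do not know whether hardness $2-\eps$ holds for all $\eps$ at one fixed treewidth. It would also be interesting to find the least $h$ for which Theorem~\ref{thm:main} holds.

\appendix
\section{Missing Proofs}

\subsection{The Invariance Lemma}

We use a vector-valued form of the invariance principle~\cite{MOO,IM}. We include the standard proof, since our covariance matrix is singular.

\begin{lemma}\label{lem:invariance}
For each finite set $\calK$ and all $\gamma,\zeta\in(0,1)$ there is $\tau>0$ with the following property. Let $X_1,\dots,X_R$ be independent mean-zero random vectors in $\pmo^\calK$. Let $Z_1,\dots,Z_R$ be independent centered Gaussian vectors with the same covariances. Let $F=T_{1-\gamma}F_0$ be a multilinear polynomial with $\|F_0\|\le1$ and $\max_i\Inf_i(F)\le\tau$. Write $F(X):=(F(X_{1,k},\dots,X_{R,k}))_{k\in\calK}$, and similarly for $Z$. Then $|\E H(F(X))-\E H(F(Z))|\le\zeta$ for every $H:\RR^\calK\to\RR$ that is $2$-Lipschitz in the maximum norm.
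\end{lemma}

\begin{proof}
Deleting the terms of $F$ of degree above $D$ changes each expectation by at most $2|\calK|(1-\gamma)^D$. Choose $D$ so that this is at most $\zeta/8$. By mollification, replace $H$ with a function within $\zeta/8$ of it whose third derivatives are bounded in terms of $|\calK|$ and $\zeta$.

Now replace $X_i$ by $Z_i$, one index at a time. At step $i$, coordinate $k$ of the argument of $H$ changes from $A_k+X_{i,k}B_k$ to $A_k+Z_{i,k}B_k$. Here $(A,B)$ is independent of $X_i$ and $Z_i$, and $B_k$ is $\partial_iF$ evaluated at independent signs and Gaussians. The Taylor expansions of $H$ around $A$ have equal expectations up to second order. The remainders are at most a constant times $\sum_k\E|B_k|^3$. By hypercontractivity, $\E|B_k|^3\le2^{3D/2}\Inf_i(F)^{3/2}$. Since $\sum_i\Inf_i(F)^{3/2}\le D\sqrt\tau$, the total change is at most $\zeta/2$ for small enough $\tau$.
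\end{proof}

\subsection{Proof of Lemma~\ref{lem:arcs}}\label{app:arcs}

The proof of Theorem~\ref{thm:structure} gives a rooted tree of bounded depth $L$ on the vertices, in which each arc joins a vertex and one of its ancestors. We count a vertex as its own ancestor. Write $u\preceq v$ if there is a directed path of arcs from $u$ to $v$.

Let $W_v$ be the sum of $|\phi_v|$, the cost of the edges at $v$, and twice the demand at $v$. Changing the value of $v$ changes $\val_s$ by at most $W_v$, for every $s\in[0,2]$. For each vertex $v$, and each pair $u\preceq u'$ of its ancestors, fix a simple directed path from $u$ to $u'$ and add $W_v$ to the price of each of its arcs. The total price is at most $L^22^L\sum_vW_v$, which is bounded in terms of $\xi$.

Given $y$, define $y'$ from the root downwards. Set $y'_v:=1$ if some proper ancestor $u\preceq v$ has $y'_u=1$. Set $y'_v:=0$ if some proper ancestor $u'\succeq v$ has $y'_{u'}=0$. Otherwise set $y'_v:=y_v$. The first two cases cannot both occur: they would give $u\preceq u'$, and by induction $y'$ respects $\preceq$ among the proper ancestors of $v$. So $y'$ respects $\preceq$ on every root path, and is therefore feasible.

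If $y$ respects $\preceq$ among the ancestors of $v$, then $y'$ agrees with $y$ on all of them. So whenever $y'_v\ne y_v$, the assignment $y$ violates an arc on one of the paths fixed for $v$. It follows that
\[
\price(y)\ge\sum_{v:\,y'_v\ne y_v}W_v\ge\val_s(y')-\val_s(y),
\]
as required. \qed

\end{document}
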